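\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prt}{\partial}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Twin peaks are far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider uniformly random labelings of graphs conditioned on the number of peaks (local maxima). If a labeling of a discrete torus of side $n$ has two peaks then, with overwhelming probability, their distance is at least $cn/(\log n\log\log n)$. This confirms a conjecture of Burdzy and Pal up to logarithmic factors. On any connected graph of bounded degree, with $N$ vertices and diameter $D$, the distance is at least $cD/\log^2N$, and this is sharp. We also find the exact order of the boundaries of level sets for labelings of a square, and the limiting distribution of the two peaks on regular trees.
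\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Label the $N$ vertices of a graph with $1,\dots,N$ uniformly at random, and condition the labeling to have very few peaks. Burdzy and Pal \cite{BP1} began the study of this model, building on \cite{BBS,BBPS}. Their motivating question concerns the $n\times n$ torus with exactly two peaks $K_1$ and $K_2$. They conjectured that $\dist(K_1,K_2)/n$ does not tend to $0$ in probability.

The question was raised again in \cite{BP2}, which treats fine subdivisions of a fixed graph. Those graphs are one-dimensional in the limit, so the results do not apply to tori. Exact counts of labelings with few or prescribed peaks can be found in \cite{DL,FH,AEL}. We know of no earlier estimate of the distance between the peaks on a torus of dimension two or more.

We will prove that, with probability tending to one,
\begin{align*}
\dist(K_1,K_2)\ge \frac{cn}{\log n\,\log\log n}.
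\end{align*}
The same bound holds in all higher dimensions and for any fixed number of peaks. Thus the distance is $n^{1-o(1)}$. We have not been able to remove the logarithms, so the conjecture itself remains open. For the class of all graphs of bounded degree we obtain the optimal bound, of order $D/\log^2N$, where $D$ is the diameter.

The proof compares two quantities. Merging two peaks at distance $r$ costs a factor of at most $N^{r+1}$ in probability. On the other hand, a well placed extra peak gains a factor $\exp(cn/\log\log n)$. We find the gain by writing the conditioned labeling as a first passage percolation with tilted weights.

We also sharpen two theorems of \cite{BP1}. Let $C_k$ be the set of vertices carrying the $k$ highest labels. Theorem 4.2 of \cite{BP1} says that, on a square with one peak, the boundary of $C_k$ has size $N^{1-o(1)}$ for most $k$. We show that its size is of order $\min(k,N-k)$, for every $k$ and every set of peaks. Theorem 7.2 of \cite{BP1} concerns two peaks on a $(d+1)$-regular tree of depth $k$. It places the top peak of the most likely pair at the root when $d\ge10$, and it gives $\dist(K_1,K_2)=k+O(\sqrt k)$ in probability when $d\geq3$. We extend the first statement to all $d\ge2$. We replace the second with a limit theorem, in which the error is $O(1)$.

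Section \ref{prel} collects notation and basic inequalities. Level sets are studied in Section \ref{rough}. The bounds on the distance between peaks are proved in Section \ref{tori}, and Section \ref{tree} shows that the general bound is attained by trees. Regular trees are the subject of Section \ref{regtrees}.

\section{Preliminaries}\label{prel}

Throughout, $\calG$ is a connected graph with vertex set $\calV$, where $|\calV|=N\ge3$. Its diameter is $D$, its degrees are at most $\Delta$, and $u\lra v$ means that $u$ and $v$ are adjacent. A labeling is a bijection from $\calV$ to $\{1,\dots,N\}$. A peak is a vertex whose label exceeds the labels of all its neighbors, and $\calP$ is the set of peaks. We write $\P$ for the uniform distribution on labelings, $\calN(\calG,p)$ for the event $\{|\calP|=p\}$, and $\P_p$ for $\P$ conditioned on this event, which is assumed to be non-empty. The highest and second highest peaks are $K_1$ and $K_2$. For non-empty $S\subset\calV$ let
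\begin{align*}
Z(S)=Z_\calG(S)=\P(\calP\subset S),\qquad Z(x)=Z(\{x\}).
\end{align*}
Constants $c,c_1,c_2,\dots$ are positive, and they are renumbered in each statement and proof.

We generate the labeling from independent mean one exponential variables $U_v$, $v\in\calV$, by giving larger labels to vertices with smaller $U_v$. The labeling is independent of the order statistics of these variables. We call $u$ \emph{earlier} than $v$ if $U_u<U_v$. So peaks are the vertices with no earlier neighbor.

The idea of the next lemma, to put the top labels on a connected skeleton, is taken from the proof of \cite[Thm.~4.2]{BP1}.

\begin{lemma}\label{merge}
If $\Gamma\subset\calV$ is connected and meets $S$ then $Z(S\cup\Gamma)\le N^{|\Gamma|}Z(S)$.
\end{lemma}

\begin{proof}
List the vertices of $\Gamma$ so that the first one is in $S$ and each of the others is adjacent to a previous one. Given a labeling with $\calP\subset S\cup\Gamma$, assign $N,N-1,\dots$ to these vertices in turn, and keep the relative order of all other labels. A vertex outside $S\cup\Gamma$ had a higher neighbor, and that neighbor is still higher. Hence the new labeling has $\calP\subset S$. The map is at most $N^{|\Gamma|}$-to-one.
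\end{proof}

We will need two known facts about a tree $T$. The first is the hook length formula; see \cite[\S5.1.4, Ex.~20]{Knuth}, \cite{SZ} or \cite[(6.1)]{BP1}. If $s_u(f)$ is the number of vertices separated from $u$ by the edge $f$, then
\begin{align}\label{hook}
Z_T(u)=\frac1{|T|}\prod_{f}\frac1{s_u(f)}.
\end{align}
In particular, for $f=uu'$ we have $Z_T(u')/Z_T(u)=s_u(f)/(|T|-s_u(f))$. The maximum of $Z_T$ is attained at a centroid, for which $s_u(f)$ is the size of the smaller side of $f$ for every $f$.

The second fact is \cite[Lemma 6.4(i)]{BP1}. If a labeling of $T$ has exactly two peaks $u$ and $v$, then some edge splits $T$ into trees $T'$ and $T''$ such that $u$ is the only peak of the restriction to $T'$ and $v$ is the only peak of the restriction to $T''$. We call such an edge a \emph{cut}. For a fixed edge, the event just described has probability $Z_{T'}(u)Z_{T''}(v)$, and it implies that $\calP\subset\{u,v\}$.

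\section{Boundaries of level sets}\label{rough}

Recall that $C_k$ carries the $k$ highest labels (the index is shifted by one in \cite{BP1}). For $A\subset\calV$, let $\prt A$ be the set of vertices outside $A$ with a neighbor in $A$. Clearly $|\prt C_k|\le\Delta\min(k,N-k)$. We will show that this bound gives the correct order. The theorem covers squares, cubes and tori of dimension at least two. Some assumption on degrees is needed, as the cycle shows.

\begin{theorem}\label{thm:rough}
Suppose that all but at most four vertices of $\calG$ have degree at least $3$. There are $c,c'$ depending only on $\Delta$ such that, whenever $\P(\calP=S)>0$, $1\le k<N$ and $j=\min(k,N-k)$,
\begin{align*}
\P\big(|\prt C_k|\le cj\mid\calP=S\big)\le c'e^{-cj}.
\end{align*}
Moreover, for $0<\eps\le c$,
\begin{align*}
\P\big(|\prt C_k|>\eps\min(k,N-k)\text{ for all }1\le k<N\mid\calP=S\big)\ge1-c'e^{-c/\eps}.
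\end{align*}
\end{theorem}

\begin{proof}
Let $q=\Delta^2+1$ and $c_1=1/(16\Delta q)$. We will estimate the probability that $|\prt C_k|\le c_1j$. Since $\prt C_k\neq\emptyset$, we may assume that $j\ge1/c_1$. All probabilities in this proof are conditional on $\calP=S$.

\medskip
\noindent{\it Step 1}.
Call $v\notin S$ \emph{free} if every neighbor $u\notin S$ of $v$ has an earlier neighbor other than $v$. We will show that if $A=C_k$ satisfies $|\prt A|\le c_1j$, then $A$ contains at least $k/(4\Delta)$ free vertices.

Let $A_1$ and $A_2$ be the sets of vertices in $A$ with exactly one, and at least two, earlier neighbors. Then $A\setminus S=A_1\cup A_2$. Let $e(A)$ be the number of edges inside $A$. Counting each edge at its later endpoint gives $e(A)\le k+\Delta|A_2|$. Summing degrees gives $2e(A)\ge3k-8-\Delta|\prt A|$. Therefore
\begin{align*}
|A_2|\ge\frac{k-8}{2\Delta}-\frac{|\prt A|}2.
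\end{align*}
A vertex of $A\setminus S$ that is not free is the unique earlier neighbor of some $u\in A_1\cup\prt A$, and different vertices give different $u$. So the number of free vertices in $A$ is at least
\begin{align*}
|A_2|-|\prt A|\ge k\Big(\frac{1-8c_1}{2\Delta}-\frac{3c_1}2\Big)\ge\frac k{4\Delta}.
\end{align*}

\medskip
\noindent{\it Step 2}.
By greedy coloring, partition $\calV$ into $q$ classes so that distinct vertices of one class are at distance at least $3$. Fix a class $W$ and condition on $(U_u)_{u\notin W}$. This determines which vertices of $W$ are free. The event $\calP=S$ imposes one constraint at each vertex, and each constraint involves at most one vertex of $W$. Hence the variables $U_v$, $v\in W$, are conditionally independent. If $v\in W$ is free, the only constraint on $U_v$ is
\begin{align*}
U_v>a_v:=\max\Big(\Big\{\min_{u\lra v}U_u\Big\}\cup\{U_u:u\in S,\ u\lra v\}\Big).
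\end{align*}

Define $t$ by $e^{-t}=1-k/N$, and let $A=\{v:U_v\le t\}$. Let $Y_W$ be the set of free $v\in W$ with $a_v<t$. It is determined by the conditioning, and it contains all free vertices of $W\cap A$. Each $v\in Y_W$ has a neighbor in $A$, so $v\in\prt A$ if $U_v>t$. These events are conditionally independent and have probabilities at least $e^{-t}$.

Let $M=\lceil k/(4\Delta q)\rceil$. On $\{|Y_W|\ge M\}$, the variable $|\prt A|$ conditionally dominates a binomial variable with mean
\begin{align*}
Me^{-t}\ge\frac{k(N-k)}{4\Delta qN}\ge2c_1j.
\end{align*}
By the Chernoff bound, $\P(|Y_W|\ge M,\ |\prt A|\le c_1j)\le e^{-c_1j/4}$.

\medskip
\noindent{\it Step 3}.
If $|A|=k$ then $A=C_k$. If also $|\prt A|\le c_1j$ then, by Step 1, $|Y_W|\ge M$ for some class $W$. The variable $|A|$ is binomial with parameters $N$ and $k/N$, and it is independent of the labeling. Stirling's formula gives $\P(|A|=k)\ge c_2/\sqrt j$. Hence
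\begin{align*}
\P(|\prt C_k|\le c_1j)\le c_2^{-1}q\sqrt j\,e^{-c_1j/4}.
\end{align*}
This implies the first claim. The second follows by summing over $j\ge1/\eps$, because $|\prt C_k|\geq1$.
\end{proof}

The estimate in \cite[Thm.~4.2]{BP1} concerns a rarer event, and the probability there is smaller than exponential. We can improve that estimate too.

\begin{proposition}\label{prop:square}
There is $c$ such that, for the $n\times n$ square, all $0<\eps<1$ and all $R\geq0$,
\begin{align*}
\P_1\big(|\prt C_k|\le\eps N\text{ for at least $R$ values of }k<N\big)\le e^{cN}\eps^R.
\end{align*}
\end{proposition}

The case considered in \cite{BP1} is $\eps=n^{-f}$ and $R=fN-O(1)$, where $f=(\log n)^{-1/2}\log\log n$. The bound then becomes $\exp(-(1-o(1))N(\log\log n)^2)$.

\begin{proof}
Let $F_i$ be the maximum of $-\log Z_Q(x)$ over rectangles $Q$ with sides at most $2^i$ and vertices $x\in Q$. Split $Q$ into at most four rectangles with sides at most $2^{i-1}$, and let $S$ consist of their corners at the center of $Q$. Then $Z_Q(S)\ge e^{-4F_{i-1}}$. The set $S\cup\{x\}$ lies in a connected set of at most $2^{i+1}+4$ vertices, so Lemma \ref{merge} gives $F_i\le4F_{i-1}+(2^{i+1}+4)\log4^i$. As $F_0=0$, we obtain $F_i\le c_14^i$. Thus $\P(\calN(\calG,1))\ge e^{-4c_1N}$.

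We now count as in \cite{BP1}. If there is one peak then $C_{k+1}\setminus C_k\subset\prt C_k$ for all $k$. So at most $\eps^RN^N$ labelings with one peak have $|\prt C_k|\le\eps N$ on a given set of at least $R$ indices. There are at most $2^N$ such sets, and $N!\ge N^Ne^{-N}$.
\end{proof}

\section{Twin peaks on tori}\label{tori}

Let $\sigma$ be the smallest distance between two distinct peaks. Under $\P_2$ it equals $\dist(K_1,K_2)$.

\begin{theorem}\label{thm:torus}
Fix $d\ge2$ and $p\ge2$, and let $\calG$ be the torus $(\Z/n\Z)^d$ or the cube $\{0,\dots,n-1\}^d$. There is $c=c(d,p)$ such that, for large $n$,
\begin{align*}
\P_p\Big(\sigma\le\frac{cn}{\log n\,\log\log n}\Big)\le\exp\Big(-\frac{cn}{\log\log n}\Big).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:general}
For $p\ge2$ there is $c=c(\Delta,p)$ such that, for every connected graph with degrees at most $\Delta$,
\begin{align*}
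\P_p\Big(\sigma\le\frac{cD}{\log^2N}\Big)\le\exp\Big(-\frac{cD}{\log N}\Big).
\end{align*}
\end{theorem}

We begin with a change of variables. Fix a non-empty $S\subset\calV$. A path $v_0,\dots,v_j$ is \emph{admissible} if $v_0\in S$ and $v_1,\dots,v_j\notin S$. For $w\in(0,\infty)^\calV$, let $U_v(w)$ be the minimum of $w_{v_0}+\dots+w_{v_j}$ over admissible paths ending at $v$. Let
\begin{align*}
H_S(w)=\sum_{v\in\calV}U_v(w).
\end{align*}

\begin{lemma}\label{fpp}
We have $Z(S)=\int_{(0,\infty)^\calV}e^{-H_S(w)}\,dw$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $U\in(0,\infty)^\calV$ for which every vertex outside $S$ has an earlier neighbor. Then $Z(S)=\int_\Omega\exp(-\sum_vU_v)\,dU$. The vector $U=U(w)$ satisfies
\begin{align}\label{bellman}
U_v=w_v\quad(v\in S),\qquad U_v=w_v+\min_{u\lra v}U_u\quad(v\notin S),
\end{align}
so it lies in $\Omega$. Conversely, take $U\in\Omega$ and define $w$ by \eqref{bellman}. Then $U_v$ is at most the weight of any admissible path to $v$. Equality holds for the path obtained by moving repeatedly from $v$ to an earliest neighbor until $S$ is reached. So $w\mapsto U(w)$ is a bijection onto $\Omega$. Where the order of the coordinates of $U$ is fixed, the inverse map is linear and triangular, with ones on the diagonal. Hence it preserves Lebesgue measure.
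\end{proof}

Let $\P^S$ be the law of $w$ with density $e^{-H_S(w)}/Z(S)$, and let $\E^S$ be the corresponding expectation. The $U_v$ are almost surely distinct. Declare the \emph{parent} of $v\notin S$ to be its earliest neighbor. This defines a spanning forest whose roots are the vertices of $S$. Let $m(v)$ be the number of descendants of $v$, including $v$. For $v\notin S$ define the \emph{gain}
\begin{align*}
g(v)=m(v)(U_v-w_v).
\end{align*}
Note that $U_v-w_v$ is the total weight of the strict ancestors of $v$.

We will use the paths of this forest as trial paths in two ways. First, for any other weights $w'$,
\begin{align}\label{concave}
H_S(w')\le\sum_vw'_v\,m(v)=H_S(w)+\sum_v(w'_v-w_v)\,m(v).
\end{align}
Second, call $A\subset\calV\setminus S$ an \emph{antichain} if none of its vertices is a descendant of another. For such $A$, start the path to each descendant of $v\in A$ at $v$ itself. This gives $H_{S\cup A}(w)\le H_S(w)-\sum_{v\in A}g(v)$. So by Lemma \ref{fpp}, for every fixed $A\subset\calV\setminus S$,
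\begin{align}\label{split}
Z(S\cup A)\ge Z(S)\,\E^S\Big[\exp\Big(\sum_{v\in A}g(v)\Big);\ A\text{ is an antichain}\Big].
\end{align}

The next lemma reduces both theorems to finding one vertex with a large gain.

\begin{lemma}\label{reduce}
Suppose that $\gamma\ge4\log(4pN^2)$ and that $\P^S(\max_vg(v)\ge\gamma)\ge1/2$ for every $S$ with $|S|=p-1$. Then $\P_p(\sigma\le\gamma/(4\log N))\le e^{-\gamma/2}$.
\end{lemma}

\begin{proof}
Let $Z_j=\sum_{|S|=j}Z(S)$. By \eqref{split} for singletons,
\begin{align*}
pZ_p=\sum_{|S|=p-1}\ \sum_{v\notin S}Z(S\cup\{v\})\ge\tfrac12e^\gamma Z_{p-1}.
\end{align*}
If $\calP$ is a proper subset of a set of size $p$, then it lies in one of its subsets of size $p-1$. Hence
\begin{align}\label{lower}
\P(\calN(\calG,p))\ge Z_p-NZ_{p-1}\ge\frac{e^\gamma}{4p}Z_{p-1}.
\end{align}
Let $r=\gamma/(4\log N)$. If $|\calP|=p$ and $\sigma\le r$, then $\calP=S\cup\{y\}$ with $|S|=p-1$ and $\dist(y,S)\le r$. Lemma \ref{merge}, applied to a shortest path from $y$ to $S$, gives $Z(S\cup\{y\})\le N^{r+1}Z(S)$. Summing over $S$ and $y$,
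\begin{align*}
\P(\calN(\calG,p)\cap\{\sigma\le r\})\le N^{r+2}Z_{p-1}=N^2e^{\gamma/4}Z_{p-1}.
\end{align*}
Dividing by \eqref{lower} gives the bound $4pN^2e^{-3\gamma/4}\le e^{-\gamma/2}$.
\end{proof}

A \emph{line of descent} is a sequence $b_1,\dots,b_\ell$ in which each vertex is the parent of the next. Let $\eps=1/(16e\Delta^2)$.

\begin{lemma}\label{line}
There is an event $F$ with $\P^S(F)\ge3/4$ on which the following holds. If $b_1,\dots,b_\ell$ is a line of descent, and $J$ satisfies
\begin{align*}
J\ge1+\log_2\frac{m(b_1)}{m(b_\ell)}\qquad\text{and}\qquad\frac\ell J\ge1+\log_2(8N),
\end{align*}
then $g(b_i)\ge\eps\ell/(8J)$ for some $i\ge2$.
\end{lemma}

\begin{proof}
Call $b$ \emph{light} if $w_b\,m(b)\le\eps$. Fix $B\subset\calV$, and let $w'$ be obtained from $w$ by dividing the coordinates in $B$ by $\eps$. If all vertices of $B$ are light for $w$, then $H_S(w')\le H_S(w)+|B|$ by \eqref{concave}. Therefore
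\begin{align*}
\P^S(\text{all vertices of $B$ are light})\le\frac{e^{|B|}}{Z(S)}\int e^{-H_S(w')}\,dw=(e\eps)^{|B|}=(4\Delta)^{-2|B|}.
\end{align*}
There are at most $N\Delta^l$ self-avoiding paths with $l$ vertices, and each has $2^l$ subsets. So the probability that at least half of the vertices of some such path are light is at most $N(2\Delta)^l(4\Delta)^{-l}=N2^{-l}$. Let $F$ be the event that this happens for no $l\ge\log_2(8N)$. Then $\P^S(F)\ge3/4$.

The values $m(b_i)$ decrease in $i$. They lie in at most $J$ intervals of the form $[2^jm(b_\ell),2^{j+1}m(b_\ell))$. So at least $\ell/J$ consecutive vertices of the line have values in one interval. Let $v$ be the last of them. The others form a path with $l\ge\ell/J-1$ vertices, so $l\ge\log_2(8N)$ and $l\ge\ell/(2J)$. On $F$, at least $l/2$ of them are not light, and each of those has $w_b>\eps/(2m(v))$. They are strict ancestors of $v$, so $g(v)\ge\eps l/4\ge\eps\ell/(8J)$.
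\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $|S|=p-1$ and $R=\max_v\dist(v,S)$. A ball of radius $R$ contains at most $2R+1$ vertices of a geodesic, so $(p-1)(2R+1)\ge D+1$. Hence the forest contains a line of descent with at least $R+1\ge D/(2p)$ vertices.

Suppose that $D\ge c_1\log^2N$, where $c_1=c_1(\Delta,p)$ is large. Lemma \ref{line} applies to this line with $J=1+\log_2N$. So Lemma \ref{reduce} applies with $\gamma=\eps D/(16pJ)$, and the theorem follows. If $D<c_1\log^2N$ then the event in the theorem is empty, provided that $c\le1/c_1$.
\end{proof}

On a torus we can do better. We will show that there are only a few large gains in any antichain. This forces one long line of descent to carry a large part of the graph.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Here $N=n^d$ and $\Delta=2d$. Fix $S$ with $|S|=p-1$. All estimates are uniform in $S$ and hold for large $n$. Let
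\begin{align*}
R=\Big\lfloor\frac n{8p}\Big\rfloor,\qquad\gamma_0=\frac{\eps R}{8(1+\log_2N)}\geq \frac{c_1n}{\log n},\qquad M=\lceil(\log n)^{3d}\rceil.
\end{align*}

\medskip
\noindent{\it Step 1}.
Let $F'$ be the event that there is no antichain of $M$ vertices whose gains are all at least $\gamma_0$. We will show that $\P^S(F')\to1$.

We use a classical bound for short networks (compare \cite{Few}). Let $s=\lceil nM^{-1/d}\rceil$. The axis-parallel lines through the points of $(s\Z)^d\cap[0,n)^d$ form a connected set with at most $dn(M^{1/d}+1)^{d-1}$ vertices. Every vertex is within distance $ds$ of this set. Hence any $M+1$ vertices lie in a connected set of size at most
\begin{align*}
c_2nM^{1-1/d}\le c_2nM/(\log n)^3.
\end{align*}
Fix $A\subset\calV\setminus S$ with $|A|=M$. Apply this bound to $A$ and one vertex of $S$. By \eqref{split} and Lemma \ref{merge},
\begin{align*}
\P^S\big(A\text{ is an antichain and }g\ge\gamma_0\text{ on }A\big)
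&\le e^{-M\gamma_0}\frac{Z(S\cup A)}{Z(S)}\\
&\le\exp\Big(-\frac{c_1nM}{\log n}+\frac{c_2dnM}{(\log n)^2}\Big).
\end{align*}
There are at most $N^M=e^{dM\log n}$ choices of $A$, so the claim follows.

\medskip
\noindent{\it Step 2}.
Assume that $F\cap F'$ holds, with $F$ as in Lemma \ref{line}. We will find a vertex $v$ with $\dist(v,S)>R$ and $m(v)\ge N/(2M)$.

At most $(p-1)(4R+1)^d\le N/2$ vertices are within distance $2R$ of $S$. Let $z$ be any other vertex. The line of descent with $R$ vertices that ends at $z$ stays at distance more than $R$ from $S$. By Lemma \ref{line} with $J=1+\log_2N$, it contains a vertex with gain at least $\gamma_0$.

Let $A$ be the set of vertices $v$ such that $\dist(v,S)>R$, $g(v)\ge\gamma_0$, and no strict ancestor of $v$ has both properties. This is an antichain, so $|A|<M$. Every $z$ as above is a descendant of a vertex of $A$. Thus $\sum_{v\in A}m(v)\ge N/2$, and some $v\in A$ has $m(v)\ge N/(2M)$.

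\medskip
\noindent{\it Step 3}.
The line of descent from $S$ to this $v$ has more than $R$ vertices, and the values of $m$ on it lie between $N/(2M)$ and $N$. We can therefore apply Lemma \ref{line} to it with $J=1+\log_2(2M)\le c_3\log\log n$. On $F\cap F'$, some vertex has gain at least
\begin{align*}
\gamma:=\frac{\eps R}{8J}\ge\frac{c_4n}{\log\log n}.
\end{align*}
Since $\P^S(F\cap F')\ge1/2$, Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{remark}
The factor $\log n$ in Theorem \ref{thm:torus} comes from Lemma \ref{merge}, which charges a factor $N$ for each vertex of the connecting path. The factor $\log\log n$ comes from the bound on $|A|$ in Step 2. For two peaks, \eqref{lower} and Lemma \ref{merge} also show that a second peak makes the conditioning event far more likely:
\begin{align*}
\exp\Big(\frac{c_1n}{\log\log n}\Big)\le\frac{\P(\calN(\calG,2))}{\P(\calN(\calG,1))}\le\exp(c_2n\log n).
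\end{align*}
\end{remark}

\section{Trees with nearby peaks}\label{tree}

Proposition 6.5 of \cite{BP1} gives trees of unbounded degree on which the two peaks are much closer than the diameter. We will show that this also happens with bounded degrees, and that Theorem \ref{thm:general} is sharp.

\begin{proposition}\label{prop:sharp}
There are a constant $c$ and a sequence of trees with degrees at most $3$ such that $D/\log^2N\to\infty$ and $\P_2(\dist(K_1,K_2)\le cD/\log^2N)\to1$.
\end{proposition}

\begin{proof}
Let $h$ be large, $\ell=h^3$ and $r=ah^2$, where the integer $a$ will be fixed in Step 1. Start with a path $x_{-r},\dots,x_{h\ell}$. For $i=-r$ and for each $i\ge0$, join $x_i$ by an edge to the root of a complete binary tree. Call this binary tree together with $x_i$ the $i$-th \emph{block}. Choose the block sizes to be
\begin{align*}
b_{-r}=b_0=B:=2^{2h+1},\qquad b_i=2^{h+1-\lceil i/\ell\rceil}\quad(1\le i\le h\ell).
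\end{align*}
Let $T$ be the resulting tree. The blocks with $i\ge1$ form the \emph{tail}. It has $o(B)$ vertices, and $\sum_{j\ge i}b_j\le2\ell b_i$ for $i\ge1$. We have $N\sim2B$ and $D\sim h^4$, so $D/\log^2N$ is of order $h^2$.

Let $Q(T)=\max_uZ_T(u)$. Suppose that an edge $e$ splits $T$ into $T'$ and $T''$. For an edge $f\neq e$, let $s(f)$ be the size of its smaller side in $T$, and let $s_e(f)$ be the size of its smaller side in $T'$ or $T''$. By \eqref{hook},
\begin{align}\label{phi}
\Phi(e):=\frac{Q(T')Q(T'')}{Q(T)}=\frac N{\max(|T'|,|T''|)}\prod_{f\ne e}\frac{s(f)}{s_e(f)}.
\end{align}
The first factor lies in $[1,2]$, and the others lie in $[1,N]$. For $e=x_{-1}x_0$, each of the other $r-1$ edges between $x_{-r}$ and $x_0$ contributes at least $B/r$. So for large $h$,
\begin{align}\label{bridge}
\Phi(x_{-1}x_0)\ge e^{hr}=e^{a\ell}.
\end{align}

\medskip
\noindent{\it Step 1}.
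We will show that $\Phi(e)\le e^{c_1\ell}$ for large $h$ if $e$ has an endpoint in the tail, with $c_1$ independent of $a$. Let the endpoint of $e$ farther from $x_0$ be in block $i$. Then $s(e)\le2\ell b_i$.

Edges of the two large binary trees contribute $1$ to \eqref{phi}. The other $r+2$ edges that do not meet the tail contribute at most $2$ each. An edge $f$ meeting the tail contributes $1$ unless it lies between $x_0$ and $e$, or it lies beyond $e$ and $s(f)>s(e)/2$. These exceptional edges are on a single path starting at $x_0$. So at most $h$ of them are inside blocks. We bound their contributions, and that of $x_{i-1}x_i$, by $N$. So far the product is $e^{O(r+h^2)}=e^{o(\ell)}$. Two kinds of edges remain.

If $f=x_{i-t-1}x_{i-t}$ with $1\le t<i$, then $s_e(f)=s(f)-s(e)\ge b_{i-t}+\dots+b_{i-1}$. This sum is at least $tb_i$, and for $t>\ell$ it is at least $\ell2^{t/\ell-2}b_i$. The contribution of $f$ is thus at most $1+2\ell/t$ for $t\le\ell$, and at most $1+8\cdot2^{-t/\ell}$ for $t>\ell$.

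If $f=x_{i+t-1}x_{i+t}$ lies beyond $e$, then $s(f)\le2\ell b_{i+t}$ and $s(e)-s(f)\ge tb_{i+t}$. The contribution of $f$ is at most $\max(1,2\ell/t)$.

The product of these bounds over $t$ is $e^{O(\ell)}$, as claimed. Now fix $a\ge c_1+1$.

\medskip
\noindent{\it Step 2}.
Let $M=Q(T)\max_e\Phi(e)$. The probability of at most two peaks is at least $M$. So by \eqref{bridge}, $\P(\calN(T,2))\ge M-NQ(T)\ge M/2$.

Suppose that the peaks are $u$ and $v$, with $v$ in a block of index greater than $r$. Let $e$ be a cut, with $u\in T'$ and $v\in T''$. If $x_0\notin T''$ then $e$ meets the tail, and $Z_{T'}(u)Z_{T''}(v)\le e^{-\ell}M$ by Step 1 and \eqref{bridge}. If $x_0\in T''$ then $T''$ contains an entire block of size $B$. By \eqref{hook}, each step from $v$ towards $x_0$ then at least doubles $Z_{T''}$, so $Z_{T'}(u)Z_{T''}(v)\le2^{-r}M$. The sum over $u,v$ and $e$ is at most $N^3(e^{-\ell}+2^{-r})M=o(M)$.

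Hence, with $\P_2$-probability tending to one, neither peak is in a block of index greater than $r$. Their distance is then at most $2r+4h+2=O(h^2)$.
\end{proof}

\section{A limit theorem for regular trees}\label{regtrees}

Let $T$ be the $(d+1)$-regular tree of depth $k$. Its root $v_*$ has $d+1$ children, and every other vertex at depth less than $k$ has $d$ children. Let $|u|=\dist(u,v_*)$, and let $T_u$ be the subtree consisting of $u$ and its descendants. If $u\ne v_*$ then $|T_u|=s_{k-|u|}$, where $s_h=(d^{h+1}-1)/(d-1)$. We regard these trees as nested, so that a vertex can be kept fixed while $k\to\infty$. Define
\begin{align*}
\rho_h=-\frac12+\frac12\sum_{i\ge0}\frac{s_h}{s_{h+i}}\prod_{l=1}^i\frac{s_{h+l}}{s_{h+i}-s_{h+l-1}}\prod_{l>i}\frac{s_{h+l}}{s_{h+l}-s_{h+i}}.
\end{align*}

\begin{theorem}\label{thm:regular}
Let $d\ge2$.

(a) For every $k\ge2$, all pairs $(u,v)$ that maximize $\P_2(K_1=u,K_2=v)$ have $u=v_*$.

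(b) As $k\to\infty$, the pair $(K_1,k-|K_2|)$ converges in distribution under $\P_2$. The coordinates of the limit are independent, and their laws $\pi$ and $\mu$ are given by
\begin{align*}
\pi(u)\propto\prod_{j=1}^{|u|}\frac1{(d+1)d^{j-1}-1},\qquad\mu(h)\propto d^{-h}\rho_h\quad(h\geq0).
\end{align*}
In particular, $\dist(K_1,K_2)-k$ is tight.
\end{theorem}

\begin{proof}
\noindent{\it Step 1}.
We first find a formula for $q(u,v):=\P(\calN(T,2)\cap\{K_1=u,K_2=v\})$. Let $u=z_0,\dots,z_r=v$ be the path from $u$ to $v$, with $r\ge2$. Deleting its edges splits $T$ into blocks. Let $a_i$ be the size of the block of $z_i$. If all peaks are on the path, then each $z_i$ is the only peak of its block. Let $\beta$ be the probability of the latter event. Given this event, the variables $X_i=U_{z_i}$ are independent exponentials with rates $a_i$, and the peaks are the local minima of $(X_i)$.

Call $(X_1,\dots,X_r)$ a \emph{hill} if $X_1<\dots<X_j>\dots>X_r$ for some $1\le j<r$. By lack of memory,
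\begin{align}\label{q}
q(u,v)=\beta\,\frac{a_0}N\,\P\big((X_1,\dots,X_r)\text{ is a hill}\big).
\end{align}
Similarly $Z(u)=\beta(a_0/N)\P(X_1<\dots<X_r)$. Thus
\begin{align}\label{rho}
q(u,v)=Z(u)\rho(a_1,\dots,a_r),\qquad\rho(a_1,\dots,a_r):=\frac{\P((X_1,\dots,X_r)\text{ is a hill})}{\P(X_1<\dots<X_r)}.
\end{align}
Restricting the numerator to the event that the first variable is the smallest, we see that
\begin{align}\label{mono}
\rho(a_1,\dots,a_r)\ge\rho(a_2,\dots,a_r)\ge\dots\ge\rho(a_{r-1},a_r)=a_r/a_{r-1}.
\end{align}
If $z_{r-2}$ is the grandparent of $v$, then $a_{r-1}=1+(d-1)a_r$, and so $\rho\ge1/d$.

\medskip
\noindent{\it Step 2}.
We prove (a). Let $u\ne v_*$ have parent $u'$, and put $s=|T_u|<N/(d+1)$. By \eqref{hook}, $Z(u)<Z(u')/d$. For each $v$ with $\dist(u,v)\geq2$ we will find a pair more likely than $(u,v)$.

If $v\in T_u$ then $q(u',v)>q(u,v)$, by \eqref{rho} and \eqref{mono}. Otherwise $z_1=u'$, $a_0=s$ and $a_1\ge1+(d-1)s>a_0$. There are three cases.

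(i) Suppose that $r\ge3$. If $(X_1,\dots,X_r)$ is a hill then so is $(X_2,\dots,X_r)$. Using the same blocks as in \eqref{q},
\begin{align*}
q(u',v)=\beta\,\frac{a_1}N\,\P\big((X_2,\dots,X_r)\text{ is a hill}\big)>q(u,v).
\end{align*}

(ii) Suppose that $v$ is the grandparent of $u$. Then $a_2>a_0$, and \eqref{q} gives $q(v,u)/q(u,v)=(a_1+a_2)/(a_1+a_0)>1$.

(iii) Suppose that $v$ is a sibling of $u$. Then $q(u,v)=Z(u)s/a_1<Z(v_*)/d$. By Step 1, $q(v_*,y)\ge Z(v_*)/d$ for any $y$ with $|y|=2$.

\medskip
\noindent{\it Step 3}.
We turn to (b), starting with a tail estimate. Constants below depend only on $d$. Fix $y\ne v_*$. Let $T'$ be either $T_y$ or $T\setminus T_y$, and let $o$ be its top vertex, $y$ or $v_*$ respectively. By \eqref{hook}, a step from depth $j-1$ to depth $j$ below $o$ multiplies $Z_{T'}$ by at most $d^{1-j}$. For $T_y$, this is because the lower side of the edge has at most $d^{-j}|T_y|$ vertices. For $T\setminus T_y$, the lower side has at most $d^{1-j}N/3$ vertices and the upper side has at least $N/3$. There are at most $2d^j$ vertices at depth $j$ below $o$. So the probability that $T'$ has a single peak, at depth at least $i$ below $o$, is at most
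\begin{align*}
\eta_iZ_{T'}(o),\qquad\text{where }\eta_i=2\sum_{j\ge i}d^{j-j(j-1)/2}.
\end{align*}
The $l$-th ancestor $b$ of $y$ has $|T_b|\ge2^l|T_y|$. Hence, by \eqref{hook} and with the product taken over strict ancestors of $y$,
\begin{align*}
Z_{T_y}(y)Z_{T\setminus T_y}(v_*)=Z(v_*)\prod_b\frac{|T_b|}{|T_b|-|T_y|}\le c_1Z(v_*).
\end{align*}

A labeling with two peaks has a cut, which is the edge above some $y$. The label $N$ lies in $T_y$ with probability $|T_y|/N$, independently of the relative orders in the two parts. Also $\sum_{y\neq v_*}|T_y|/N\le k$. If the label $N$ is not in $T_y$, then $K_1$ is the peak of $T\setminus T_y$ and $|y|\le|K_2|$. Summing over $y$, we obtain
\begin{align}\label{tight}
\P\big(\calN(T,2)\cap\{|K_1|\ge i\text{ or }|K_2|\le k-i\}\big)\le c_2Z(v_*)\big(k+d^k\eta_i+d^{k-i}\big).
\end{align}

\medskip
\noindent{\it Step 4}.
We compute the limit of $\rho$. For $0\le j\le r$ let $I_j$ be the probability that $X_1<\dots<X_j$ and $X_{j+1}>\dots>X_r$. Among the events with $j<r$, a hill belongs to exactly two, an increasing sequence to one, and any other sequence to none. So
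\begin{align*}
\rho(a_1,\dots,a_r)=-\frac12+\frac12\sum_{j=0}^{r-1}\frac{I_j}{I_r}.
\end{align*}
Let $m_l=a_l+\dots+a_r$ and $m_{r+1}=0$. Lack of memory gives
\begin{align}\label{Ij}
\frac{I_j}{I_r}=\prod_{l=1}^j\frac{m_l}{m_l-m_{j+1}}\prod_{l=j+1}^r\frac{m_l}{m_{j+1}-m_{l+1}}.
\end{align}

Fix $u$ and $h$, let $|v|=k-h$, and let $k\to\infty$. For each fixed $l$ we eventually have $m_{r-l}=s_{h+l}$. Moreover, there is $\theta=\theta(u,d)<1$ such that $m_{l+1}\le\theta m_l$ for all $1\leq l\leq r$. Indeed, $m_{l+1}\le m_l/2$ if $|z_l|>|u|$. Otherwise the block of $z_l$ contains the subtree of one of its children, which is a fixed positive fraction of $T$.

It follows that, for $j=r-1-i$, the ratio \eqref{Ij} is at most
\begin{align*}
\frac{\theta^{i(i+1)/2}}{(1-\theta)^{i+1}}\prod_{l\ge1}\frac1{1-\theta^l}.
\end{align*}
Also, the factors of the first product in \eqref{Ij} lie between $1$ and $(1-\theta^{j+1-l})^{-1}$. By dominated convergence, $\rho(a_1,\dots,a_r)\to\rho_h$ uniformly in $v$. By Step 1, $\rho_h\ge1/d$.

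By \eqref{hook}, $Z(u)/Z(v_*)=\prod_{j=1}^{|u|}s_{k-j}/(N-s_{k-j})$, and $N/s_{k-j}\to(d+1)d^{j-1}$. There are $(d+1)d^{k-h-1}$ choices of $v$. So \eqref{rho} yields
\begin{align*}
\lim_{k\to\infty}\frac{\P(\calN(T,2)\cap\{K_1=u,\ |K_2|=k-h\})}{d^kZ(v_*)}=\frac{d+1}d\,d^{-h}\rho_h\prod_{j=1}^{|u|}\frac1{(d+1)d^{j-1}-1}.
\end{align*}
In view of \eqref{tight}, these limits have a finite sum and no mass escapes to infinity. Normalizing gives the convergence in (b). The last claim holds because $|\dist(K_1,K_2)-k|\le|K_1|+k-|K_2|$.
\end{proof}

\end{document}
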